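# One-Time Pad, Arithmetic Coding and Bernoulli Convolutions: The leakage of a randomly switched map

Claude

*Autonomous unpublished manuscript*

## Abstract

Nagaraj and Vaidya showed that randomized arithmetic coding on the binary map is the One-Time Pad (OTP). That map, with skew $p=1/2$, does not compress. We determine the secrecy of the same cipher when it does compress. For every $p$, the information leaked per symbol is the positive part of the source entropy minus a Garsia-type entropy. This rate is zero for all rational and all transcendental $p$. It is positive for the golden ratio and for a sequence of algebraic skews tending to $1/2$. For all $p$ outside a set of Hausdorff dimension zero, an infinitely long message leaks only finitely many bits in total, and $k$ extra key bits reduce that total to $O(e^{-ck})$. These last conclusions survive the disclosure of any fraction of the key below Shannon's limit. The rate formula extends to every finite alphabet.

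## 1. Shannon's Two Limits: Compression and Secrecy

Shannon showed that a source cannot be compressed below its entropy [1], and that perfect secrecy requires at least that much key [2]. Both limits can be approached by compressing first and applying a pad afterwards. Grangetto and coauthors [3] proposed to do the two jobs in one step, by letting key bits swap the two intervals of an arithmetic coder. Nagaraj and Vaidya [4] described this as switching between a skewed binary map and its dual, and proved that without skew it is exactly the OTP.

With skew, perfect secrecy fails. Katti, Srinivasan and Vosoughi [5] showed that chosen messages can be distinguished even under a fresh key. This leaves open how much the ciphertext reveals about a message drawn from the source for which the coder was built. We know of no earlier determination of that quantity. We find it by studying the law of the ciphertext given the message, which is a Bernoulli convolution with random ratios.

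Section 2 sets up the cipher. Section 3 finds the leakage rate for every skew (Theorem 1). Section 4 proves that the total leakage is finite for almost every skew (Theorem 2). Section 5 treats other modes and larger alphabets, and Section 6 concludes.

Logarithms are natural. The letters $C,c$ denote positive constants that do not depend on the message length.

## 2. The Skewed Binary Map under a Random Switch

Let $0<p<1$, $q=1-p$, $p_0=p$ and $p_1=q$. The message bits $M_i$ are independent with law $(p_0,p_1)$ and entropy $H=-p\log p-q\log q$. The key bits $K_i$ are independent, fair and independent of the message. We write $M^n=(M_1,\dots,M_n)$, and likewise for other sequences.

### 2.1 The ciphertext is a pad with moving place values

After $i$ steps the coder holds an interval of length $r_i=p_{M_1}\cdots p_{M_i}$, with $r_0=1$. This interval lies at the left end of the previous one if $Z_i=M_i\oplus K_i$ is $0$, and at the right end otherwise. The ciphertext is the limiting point, that is, the initial condition of [4]:
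$$X=\lim_{n}S_n,\qquad S_n=\sum_{i=1}^n Z_i\,(r_{i-1}-r_i). \tag{1}$$
For $p=1/2$ the place values are $2^{-i}$, which is the theorem of [4]. For other $p$ they depend on the message.

For a fixed key, each interval has probability equal to its length. Hence $X$ is uniform on $[0,1]$ and independent of the key. Also $X=S_n+r_nX'$, where $X'$ is the ciphertext of the later symbols.

We let the eavesdropper learn part of the key. Fix $0\le\theta<1$. Independently at each position, $Y_i=K_i$ with probability $\theta$, and $Y_i$ is an erasure otherwise. The original cipher has $\theta=0$. Put $E_i=(M_i,Y_i)$. The **leakage** is
$$L_n=I(M^n;X\mid Y)=I(E^n;X)=-h(X\mid E^n),$$
where $h$ is differential entropy. The second equality holds because $X$ is independent of $Y$, and $(E^n,X)$ is independent of the later $Y_i$. The total leakage is $L_\infty=I(M;X\mid Y)=\lim_n L_n$.

Perfect secrecy requires $p=1/2$. For example, if $q<p$ and $M_1=1$, then $X$ avoids $(q,p)$, so $L_1>0$.

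Finally put
$$G_n=H(S_n\mid E^n),\qquad G=\lim_n G_n/n=\inf_n G_n/n .$$
The limit exists by subadditivity. It is a conditional version of Garsia's entropy [6].

### 2.2 Earlier symbols act as additive noise

Let $\delta_n=L_{n+1}-L_n=I(E_{n+1};X\mid E^n)$. Revealing $K_1$ can only increase $\delta_{n+1}$, and it removes the first step of the cipher. Thus $\delta_{n+1}\le\delta_n$. So the **leakage rate** $\Lambda=\lim L_n/n=\lim\delta_n$ exists, and $L_n\ge n\Lambda$.

We have $X/r_n=S_n/r_n+X'$. Reversing the order of the first $n$ symbols preserves their law and turns $S_n/r_n$ into
$$N_n=\sum_{i=1}^n Z_iw_i,\qquad w_i=R_i-R_{i-1},\qquad R_i=\prod_{j\le i}p_{M_j}^{-1}.$$
Let $\nu_n$ be the law of $N_n$ given $E^n$. Let $u=1_{[0,1]}$, let $g_e$ be the density of $X$ given $E_1=e$, and put $\gamma_e=g_e-u$. Then $\delta_n$ is an average of the relative entropies $D(\nu_n*g_e\,\|\,\nu_n*u)$. Since $g_e\le Cu$ and $\log x\le x-1$,
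$$\delta_n\le C\max_e\ \mathbb E\,\|\nu_n*\gamma_e\|_1. \tag{2}$$

Write $\gamma$ for any $\gamma_e$. It is a step function on $[0,1]$ with integral zero. Therefore
$$\|(\nu-\nu')*\gamma\|_1\le C\,W_1(\nu,\nu'),\qquad \|\varphi*\gamma\|_1\le C\,\mathrm{TV}(\varphi). \tag{3}$$
Here $W_1$ is the Wasserstein distance between probability measures, and $\mathrm{TV}(\varphi)$ is the total variation of a density $\varphi$ as a function.

Let $Q$ be the cell containing $N_n$ in a unit grid with an independent uniform shift $s$. The density of $N_n+X'$ at $x$ is $\nu_n((x-1,x])$. Hence
$$H(Q\mid E^n,s)=h(N_n+X'\mid E^n)=nH-L_n,$$
and so
$$0\le H(N_n\mid Q,E^n,s)=G_n-nH+L_n. \tag{4}$$

## 3. The Leakage Rate for Every Skew

Hochman [7] found the dimension of self-similar measures on the line under an exponential separation condition. Saglietti, Shmerkin and Solomyak [8] extended this to random measures of the kind considered here. Their theorem gives another route to the rational case of Corollary 1 below.

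For deterministic self-similar measures, Kittle and Kogler [9] and OpenAI [10] recently removed the separation condition. We use the entropy inequality of [9] and the variance summation method used there. The additional step is to place the blocks at stopping times. This makes their contributions independent although the ratios are random.

For a finitely supported law $\nu$, define
$$V_\nu(r)=\frac4{r^3}\int_{\mathbb R}\ \inf_{z}\int_{[a,a+r)}(x-z)^2\,d\nu(x)\,da,\qquad \mathcal E_R(\nu)=\int_0^R V_\nu(r)\,\frac{dr}r .$$
Thus $r^2V_\nu(r)/4$ is the mean variance that remains when the cell of a randomly shifted grid of mesh $r$ is revealed. Clearly $0\le V_\nu\le1$, and $r^3V_\nu(r)$ is nondecreasing in $r$. We quote two facts from [9, Theorem 1.3 and Lemma 2.1].

**(A)** For independent finitely supported real variables $U_1,\dots,U_m$,
$$\sum_j H(U_j)-H\Big(\sum_j U_j\Big)\le 30m\sum_j\mathcal E_\infty(U_j).$$

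**(B)** $\mathcal E_R$ is concave in $\nu$. If the support of $\nu$ has diameter at most $1$, then $\mathcal E_\infty(\nu)\le\mathcal E_1(\nu)+\frac12$.

### 3.1 The rate is an entropy deficit

**Theorem 1.** *For every $p\in(0,1)$ and $\theta\in[0,1)$,*
$$\Lambda=\max\{0,\ H-G\}.$$

**Proof.** By (4), $\Lambda\ge H-G$. It suffices to show that $\beta:=G-H+\Lambda>0$ forces $\Lambda=0$. Assume $\beta>0$. The entropy in (4) is then at least $\beta n$.

*Step 1: entropy inside the cells gives variance.* This step follows [9]. Fix $E^n$ and $s$, and take $m$ independent samples from $\nu_n$. Their sum has at most $(m+1)^n$ values. Apply (A) conditionally on the cells of the samples, average, and use (B). This gives
$$\beta n\le \frac{n\log(m+1)}m+30m\Big(\mathbb E\,\mathcal E_1(\nu_n)+\frac12\Big).$$
Fix $m$ large and put $v_n(y)=\mathbb E\,V_{\nu_n}(e^{-y})$. There is $c_0>0$ such that $\int_0^\infty v_n\ge2c_0n$ for all large $n$.

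We have $v_n\le1$. Also $v_n$ vanishes beyond some $T_n$, because $\nu_n$ ranges over finitely many finitely supported laws. Hence
$$\int_{c_0n}^{T_n}v_n(y)\,dy\ge c_0n. \tag{5}$$

*Step 2: infinitely many disjoint blocks have variance at one scale.* Fix $r\in(0,1)$. Put $\tau=\log(1/r)$ and $\ell=\max\{\log(1/p),\log(1/q)\}$. Averaging (5) over a starting point gives an arithmetic progression in $[c_0n,T_n]$, of difference $(n+1)\ell$, on which $v_n$ has sum at least $c_0/(2\ell)$.

Choose large lengths $n_1<n_2<\cdots$ with
$$c_0n_1\ge\tau+\ell,\qquad c_0n_{k+1}\ge T_{n_k}+(n_k+1)\ell .$$
List the points of their progressions as $y_1<y_2<\cdots$, and let $n(j)$ be the length to which $y_j$ belongs. Then
$$y_{j+1}\ge y_j+(n(j)+1)\ell,\qquad \sum_j v_{n(j)}(y_j)=\infty. \tag{6}$$

Let $a_j$ be the first $a$ with $\tau+\log R_a>y_j-\ell$. It is a bounded stopping time, and
$$y_j-\ell<\tau+\log R_{a_j}\le y_j .$$
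By (6), the blocks $B_j=(a_j,a_j+n(j)]$ are disjoint. By the strong Markov property, the words read from $E$ on these blocks are independent, and the $j$th has the law of $E^{n(j)}$.

Given $E$, the sum $U_j=\sum_{i\in B_j}Z_iw_i$ has law $\nu^{(j)}$ dilated by $R_{a_j}$. Here the $\nu^{(j)}$ are independent, and $\nu^{(j)}$ is a copy of $\nu_{n(j)}$. Monotonicity of $r^3V(r)$ gives
$$V_{U_j\mid E}(r)=V_{\nu^{(j)}}(r/R_{a_j})\ge e^{-3\ell}\,V_{\nu^{(j)}}(e^{-y_j}).$$
The terms on the right are independent, nonnegative and uniformly bounded. By (6) their means have infinite sum. So $\sum_jV_{U_j\mid E}(r)=\infty$ almost surely.

*Step 3: the noise becomes smooth.* For each $j$, reveal an independently shifted grid of mesh $r$ and the cell containing $U_j$. Let $\sigma_j^2\le r^2/4$ be the remaining variance. Given $E$, the $\sigma_j^2$ are independent with means $r^2V_{U_j\mid E}(r)/4$. Hence
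$$s_n^2:=\sum_{B_j\subset[1,n]}\sigma_j^2\longrightarrow\infty\quad\text{almost surely.}$$

Also reveal the key bits in $[1,n]$ outside these blocks. The resulting conditional law $\nu'$ of $N_n$ is that of a constant plus independent centred variables. Each is bounded by $r$, and their total variance is $s_n^2$.

The $L^1$ Berry–Esseen theorem [11] bounds the $W_1$ distance from such a sum to the Gaussian with the same mean and variance by $Cs_n^{-2}$ times the sum of the third absolute moments. Here that is at most $Cr$. By (3),
$$\|\nu'*\gamma\|_1\le Cr+C\min\{1,1/s_n\},$$
with $C$ independent of $r$. Since $\nu_n$ is an average of the laws $\nu'$, inequality (2) gives $\Lambda\le Cr$. As $r$ was arbitrary, $\Lambda=0$. $\square$

### 3.2 Rational and transcendental skews waste no key

**Corollary 1.** *If $p$ is not an algebraic integer, in particular if it is rational or transcendental, then*
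$$\Lambda=\max\{0,\ H-(1-\theta)\log2\}.$$

**Proof.** For a fixed message, $r_{i-1}-r_i$ is an integer polynomial in $p$ of degree $i$ with leading coefficient $\pm1$. If two strings $Z^n$ gave the same $S_n$, then $p$ would be a root of a monic integer polynomial. So $G_n=H(Z^n\mid E^n)=n(1-\theta)\log2$. $\square$

This is the smallest rate possible for any decodable cipher with $(1-\theta)\log 2$ of secret key entropy per symbol. It vanishes exactly when
$$\theta\le\theta_c:=1-H/\log2 .$$

### 3.3 Linear leakage occurs arbitrarily close to the OTP

**Proposition 1.** *Let $\theta=0$. For each integer $a\ge3$, the equation $p-q=p(pq)^a$ has a root in $(1/2,1)$, and $\Lambda>0$ at every such root. These roots tend to $1/2$ as $a\to\infty$. Also $\Lambda>0.012$ at $p=(\sqrt5-1)/2$.*

**Proof.** A root exists by a change of sign. Put $d=p-q$, so that $0<d\le4^{-a}$.

Consider the messages of length $2a+1$ that begin with $0$ and have exactly $a$ further zeros. Their total probability is $\binom{2a}{a}d$. For each of them $r_0-r_1=r_1-r_{2a+1}$. Thus the strings $Z=10\cdots0$ and $Z=01\cdots1$ give the same sum, which lowers its entropy by $4^{-a}\log2$. Since $\binom{2a}a\log2>2a+1$ for $a\ge3$,
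$$G\le\frac{G_{2a+1}}{2a+1}<\log2-4^{-a}d\le\log2-d^2 .$$
On the other hand,
$$\log2-H=p\log2p+q\log2q\le p(2p-1)+q(2q-1)=d^2 .$$
Hence $G<H$.

For the golden ratio, $p^2=q$, so the message $01$ has two equal place values. This gives $G\le G_2/2\le\log2-\frac14pq\log2$. Finally, $\frac14pq\log2>0.0409$ and $\log2-H<0.0282$. $\square$

## 4. Almost Every Skew Leaks Finitely Many Bits

A zero rate still allows unbounded leakage. To bound the total, we split the secret key bits into two groups. One group has zero leakage rate by itself, and the other supplies Fourier decay. This splitting is due to Shmerkin [12], and was applied to random measures in [8].

The results of [8] do not give what is needed here. Our ratios move along the curve $(p,1-p)$, the law of the message moves with them, and finite mutual information requires quantitative bounds. The next two lemmas supply these.

### 4.1 A zero rate makes large densities exponentially rare

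Let $f_n$ be the density of $X$ given $E^n$. The use of moments of order close to one follows Shmerkin and Solomyak [13].

**Lemma 1.** *If $\Lambda=0$, then for every $\varepsilon>0$ there are $C,c>0$ with $\mathbb P(f_n(X)>e^{\varepsilon n})\le Ce^{-cn}$ for all $n$.*

**Proof.** Fix a length $b$. With probabilities conditional on $E^b$, we have $f_b(x)=r_b^{-1}\mathbb P(x-r_b<S_b\le x)$. Put
$$f^*(y)=r_b^{-1}\mathbb P(|S_b-y|\le r_b),\qquad \tilde f(x)=r_b^{-1}\mathbb P(x-2r_b\le S_b\le x+r_b).$$
For $x\in[y,y+r_b]$ we have $f_b(x)\le f^*(y)\le\tilde f(x)$. Also $\int\tilde f=3$. By Jensen's inequality,
$$\mathbb E\log f^*(S_b)\le L_b+\mathbb E\log\frac{\tilde f(X)}{f_b(X)}\le L_b+\log3 .$$
Choose $b$ so that the right side is less than $\varepsilon b/2$. The variable $f^*(S_b)$ takes finitely many positive values. So for some small $t>0$,
$$\mathbb E f^*(S_b)^t\le e^{t\varepsilon b/2}.$$

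Let $f_n'$ be the analogue of $f_n$ for the symbols after position $b$. Put $\pi(y)=\mathbb P(S_b=y\mid E^b)$. Then
$$f_{b+n}(x)=\sum_y\frac{\pi(y)}{r_b}\,f_n'\Big(\frac{x-y}{r_b}\Big).$$
For almost every $x$, only $y\in(x-r_b,x]$ contribute, and their weights $\pi(y)/r_b$ add up to $f_b(x)$. Hölder's inequality gives
$$f_{b+n}(x)^{1+t}\le\sum_y\frac{\pi(y)}{r_b}\,f^*(y)^t\,f_n'\Big(\frac{x-y}{r_b}\Big)^{1+t}.$$
Put $\Phi_n=\mathbb E\int f_n^{1+t}=\mathbb E f_n(X)^t$. Integrating and using independence gives $\Phi_{b+n}\le e^{t\varepsilon b/2}\Phi_n$. Hence $\Phi_n\le Ce^{t\varepsilon n/2}$, and Markov's inequality finishes the proof. $\square$

### 4.2 A sparse set of key bits gives Fourier decay

Fix $0<\sigma<1$. Let $b_i\in\{0,1\}$ be independent of each other and of the message, with $\mathbb P(b_i=1)=\sigma$. Put
$$\phi_n(\xi)=\prod_{i\le n,\ b_i=1}|\cos(\pi\xi w_i)| .$$
We adapt the counting argument of Erdős and Kahane (see [14]).

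**Lemma 2.** *There is a set $\mathcal N_\sigma$ of Hausdorff dimension zero such that, for each $p\notin\mathcal N_\sigma$, some $\eta>0$ satisfies*
$$\mathbb P\Big(\sup_{e^{-\eta n}\le|\xi|\le e^{\eta n}}\phi_n(\xi)>e^{-\eta n}\Big)\le e^{-\eta n}\quad\text{for all large }n. \tag{7}$$

**Proof.** It suffices to treat $p\in J=[\alpha,1-\alpha]$ for each small rational $\alpha>0$. In this proof, $C$ and $C_1$ depend only on $\alpha$. Fix a large integer $D$, and let $n$ be large in terms of $D$. Write $\omega=(M_i,b_i)_{i\le n}$ and $x_i=\xi qR_i$.

Call $i$ *marked* if $M_i=M_{i+1}=0$ and $b_i=b_{i+1}=1$. For a marked $i$,
$$\xi w_i=x_i,\qquad \xi w_{i+1}=x_i/p .$$
Divide the first $BD$ indices into $B=\lfloor n/D\rfloor$ blocks of length $D$. A block is *blank* if it contains no pair $i,i+1$ with $i$ marked. This has probability at most $(1-\alpha^2\sigma^2)^{\lfloor D/2\rfloor}\le1/(2D)$.

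Call $\omega$ *regular* if at most $B/D$ blocks are blank. By Hoeffding's inequality, $\omega$ is irregular with probability at most $e^{-B/(2D^2)}$, for every $p\in J$.

*Records.* Fix a regular $\omega$. Call $p$ *bad for $\omega$* if the event in (7) occurs, and take a frequency $\xi>0$ that witnesses it. Let $\rho=\rho(\alpha,D)\le1/4$ be as chosen below.

At most $\eta n/|\log\cos\pi\rho|$ indices with $b_i=1$ have $\xi w_i$ farther than $\rho$ from the integers. Choose $\eta\le\min\{1/D,\alpha/8\}$ so small that this number is at most $B/D$. Then all but at most $2B/D$ blocks contain a marked $i$ for which both $x_i$ and $x_i/p$ are within $\rho$ of integers.

Select one such index in each of these blocks. The *record* of $(p,\xi)$ consists of the selected indices and, at each of them, the pair of nearest integers.

*Counting records.* There are at most $(D+1)^B$ choices of indices. Suppose $(p,\xi)$ and $(\tilde p,\tilde\xi)$ have the same integer pair at a selected index $i$. Then $|x_i-\tilde x_i|\le2\rho$ and $|x_i/p-\tilde x_i/\tilde p|\le2\rho$. Hence
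$$x_i\,|p-\tilde p|\le C\rho. \tag{8}$$

The ratio $x_{i+d}/x_i$ is a product of $d$ factors $1/p$ or $1/(1-p)$, fixed by $\omega$. This product and its derivative are bounded on $J$ by $C^d$. By (8), the two values of $x_{i+d}$ differ by at most $C_1^d\rho$, and so do the two values of $x_{i+d}/p$. Here we may take $C_1\ge 1$.

Set $\rho=C_1^{-2D}/4$. If the next selected index is at distance $d\le2D$, its integer pair is determined by the present one. Otherwise there are at most $C^d$ choices.

A gap $d>2D$ skips $k\ge1$ blocks and satisfies $d\le3kD$. So these gaps have total length at most $6B$. The first selected index is at most $2B+D$, so its pair has at most $e^{2\eta n}C^{B+D}$ choices. Altogether there are at most $\exp(Cn\log D/D)$ records.

The last selected index $i$ is at least $n/2$. There $x_i\ge\alpha e^{-\eta n+\alpha n/2}$. By (8), parameters with the same record are within $e^{-\alpha n/4}$ of each other. Partition $J$ by a grid of that mesh. The parameters bad for $\omega$ meet at most
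$$A_n=2\exp(Cn\log D/D)$$
of its cells.

*Averaging over $\omega$.* The law $\mathbb P_p$ of $\omega$ depends on $p$, so put $\mathbb P^*(\omega)=\sup_p\mathbb P_p(\omega)$. Grouping messages by their number of zeros shows that $\mathbb P^*$ has total mass at most $n+1$.

Call a cell *heavy* if the regular $\omega$ with a bad parameter in that cell have $\mathbb P^*$-mass greater than $e^{-n/D}$. There are at most $(n+1)A_ne^{n/D}$ heavy cells. So the set $\mathcal N^{D}$ of points lying in heavy cells for infinitely many $n$ has Hausdorff dimension at most $C\log D/D$.

For $p\in J\setminus\mathcal N^D$ and large $n$, the probability in (7) is at most $e^{-n/D}+e^{-B/(2D^2)}$. Decreasing $\eta$ shrinks the event, so (7) holds for some $\eta>0$. The intersection of the sets $\mathcal N^D$ over all large $D$ has dimension zero. $\square$

### 4.3 The total leakage is finite up to Shannon's limit

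**Theorem 2.** *There is a set $\mathcal N\subset(0,1)$ of Hausdorff dimension zero such that, for every $p\notin\mathcal N$ and every $\theta\in[0,1)$,*
$$L_\infty<\infty\iff H<(1-\theta)\log2 .$$
*In that case $L_\infty-L_n\le Ce^{-cn}$. In particular, the original cipher, with $\theta=0$, has finite total leakage for every $p\notin\mathcal N$.*

**Proof.** Let $\mathcal N$ consist of $1/2$, the algebraic integers in $(0,1)$, and the sets $\mathcal N_{1/k}$ for $k\ge2$. Fix $p\notin\mathcal N$.

Suppose first that $H\ge(1-\theta)\log2$. Let $k_n$ be the number of secret key bits among the first $n$. Given $E^n$, the ciphertext lies in a set of length at most $2^{k_n}r_n$. Hence
$$L_n\ge\mathbb E\max\{0,\,-\log r_n-k_n\log2\}.$$
The second entry is a sum of $n$ independent, identically distributed, nonconstant terms with nonnegative mean. By the central limit theorem, $L_n\to\infty$.

Now suppose $\theta<\theta_c$. Choose $\sigma=1/k$ with $\theta+\sigma<\theta_c$. *Reserve* each secret position independently with probability $\sigma/(1-\theta)$, and let $b_i$ indicate the reserved positions.

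Condition on $E^n$ and $b^n$. The law of $N_n$ is then $\mu*\mu'$, where $\mu'$ is the law of the reserved terms and $\mu$ is the law of the others. Both are supported in $[0,R_n]$, and $|\widehat{\mu'}|=\phi_n$. By (2) and convexity, it suffices to prove
$$\mathbb E\|\mu'*\mu*\gamma\|_1\le Ce^{-cn}. \tag{9}$$

Take $\eta$ from Lemma 2, decreased so that $T:=e^{\eta n/2}\le R_n$ for every message. Put $F=\mu*u$, and let
$$\Omega=\{x:F(x)>e^{\eta n/2}/R_n\}.$$
Disclosing the reserved bits gives the cipher with parameter $\theta+\sigma$. Its leakage rate is zero by Corollary 1. Its conditional density of $X/r_n$ is a translate of $F$. So Lemma 1 gives
$$\mathbb E\int_\Omega F\le Ce^{-cn}. \tag{10}$$

Let $u_t$ be the uniform density on $[0,t]$, and put $\kappa=u_{1/T}-u_T$. By (3),
$$\|\gamma-\kappa*\gamma\|_1\le C/T .$$
For $|\xi|<T^{-2}$ we have $|\hat\kappa(\xi)|\le C|\xi|T$. For $|\xi|>T^2$ we have $|\hat\kappa(\xi)|\le CT/|\xi|$. Lemma 2 covers the frequencies in between. Thus, for large $n$ and outside an event of probability at most $e^{-\eta n}$,
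$$\sup_\xi|\widehat{\mu'}(\xi)\,\hat\kappa(\xi)|\le C/T. \tag{11}$$

Write $\mu*\gamma=\psi_1+\psi_2$, where $\psi_2$ is the restriction to $\Omega$. Since $|\mu*\gamma|\le CF$ and $\|\kappa\|_1\le2$, estimate (10) gives
$$\mathbb E\|\mu'*\kappa*\psi_2\|_1\le Ce^{-cn}.$$
Also $\|\psi_1\|_2^2\le Ce^{\eta n/2}/R_n$, and $\mu'*\kappa*\psi_1$ is supported in an interval of length $CR_n$. When (11) holds, Cauchy–Schwarz and Plancherel give
$$\|\mu'*\kappa*\psi_1\|_1\le CR_n^{1/2}\,T^{-1}\big(e^{\eta n/2}/R_n\big)^{1/2}=Ce^{-\eta n/4}.$$
When (11) fails, this norm is at most $C$.

Adding the estimates proves (9). So $\delta_n\le Ce^{-cn}$, and summing proves the theorem. $\square$

### 4.4 A short pad protects the whole stream

**Corollary 2.** *Let $p\notin\mathcal N$ and $\theta<\theta_c$. Encrypt the first $k$ binary digits of $X$ with an independent $k$-bit pad, and leave the other digits unchanged. The total leakage about the infinite message is then at most $Ce^{-ck}$.*

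**Proof.** The padded digits are independent of the message, of $Y$ and of the remaining digits. So the leakage is $I(E;X^*)$, where $X^*=2^kX\bmod1$. By the chain rule,
$$I(E;X^*)\le I(E^n;X^*)+(L_\infty-L_n).$$
Given $E^n$, the law of $X$ is a mixture of uniform laws on intervals of length $r_n$. So the conditional density of $X^*$ is at most $1+2^{-k}/r_n$. Therefore
$$I(E^n;X^*)\le2^{-k}\,\mathbb E\,r_n^{-1}=2^{n-k}.$$
Take $n=\lfloor k/2\rfloor$. $\square$

The disclosed key bits may as well be public. For these skews, the switched map therefore compresses at the entropy rate, uses secret key at any rate above the entropy, and has arbitrarily small total leakage.

## 5. Other Modes and Larger Alphabets

### 5.1 All sixteen systems leak equally

Reference [4] obtains sixteen perfect secrecy systems by allowing each branch of the map and of its dual to have either slope. Consider their skewed versions with $\theta=0$.

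Formula (1) still holds, with $Z_i=M_i\oplus K_i\oplus O_i$. The orientation bit $O_i$ depends only on earlier message and key bits. Given the message, the $Z_i$ are again independent and fair. So the joint law of $(M,X)$ is the same in all sixteen systems, and every result above with $\theta=0$ applies to each of them.

### 5.2 The rate formula holds for every alphabet

Let the message symbols be independent with a common positive law $(p_a)$ on a finite alphabet of size at least two. Each value $k$ in a finite key alphabet $\mathcal K$ arranges intervals of lengths $p_a$ along $[0,1)$ in some order. Let $t(a,k)$ be the left endpoint for the symbol $a$. This includes the skewed version of the $n$-OTP of [4].

Let $(K_i,Y_i)$ be any independent, identically distributed, finite-valued pairs, independent of the message. Put $S_n=\sum_{i\le n}r_{i-1}\,t(M_i,K_i)$, and define $X$, $\Lambda$ and $G$ as before.

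**Theorem 3.** *For every such switching system, $\Lambda=\max\{0,\ H(M_1)-G\}$.*

**Proof.** The ciphertext is still uniform given the key, and $X=S_n+r_nX'$. In Section 2.2 and the proof of Theorem 1, replace $Z_iw_i$ by $R_i\,t(M_i,K_i)$, and take $\ell=\max_a\log(1/p_a)$.

In Step 1, the sum of the $m$ samples is determined by how many of them use each key value at each position. It therefore has at most $(m+1)^{n|\mathcal K|}$ values. This multiplies the term $n\log(m+1)/m$ by $|\mathcal K|$, which is harmless for large $m$. Nothing else changes. $\square$

## 6. Conclusions

The identity between the OTP and the switched binary map is the case $p=1/2$ of a theory that covers every skew. The table summarizes it for a fully secret key.

| Skew $p$ | Leakage |
|---|---|
| $1/2$ | none [4] |
| outside a set of dimension zero | finite in total |
| rational or transcendental | $o(n)$ |
| golden ratio, and the roots in Proposition 1 | linear in $n$ |
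| arbitrary | $n\max\{0,H-G\}+o(n)$ |

These results concern an exact coder and an unending stream drawn from the source. They do not give secrecy for chosen messages, and they do not cover what the length of a finite file reveals.

For a given rational $p\ne1/2$ we have proved a zero rate, but not a finite total. Rational Bernoulli convolutions with a fixed ratio in $(1/2,1)$ were recently shown to be absolutely continuous [15]. Extending that work to random ratios is a natural route to this remaining case.
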